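\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\hg{{\hat g}}
\def\hp{{\hat\pi}}
\def\tr{{\rm Tr}\,}
\def\supp{{\rm supp}\,}
\def\Var{{\rm Var}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\M{{\cal M}}
\def\G{{\cal G}}
\def\D{{\cal D}}
\def\<{\langle}
\def\>{\rangle}

\title{A Sum Rule and a Sharp Existence Criterion\\ for Affine Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affine quantum gravity has been argued to be free of divergences on the basis of an ultralocal representation with a positive metric. We show that this representation does not exist, and we determine which short-distance behavior can take its place. On the unit three-torus, let $S(k)$ be the variance of the shear part of the momentric field in the mode $k$. Every state with a positive-definite metric, in every representation, obeys $\sum_k1/S(k)\le2/\hbar^2$, and the constant is optimal. For a nondecreasing function $w$, a state with such a metric and with $S(k)=O(w(|k|))$ exists if and only if $\sum_k1/w(|k|)<\infty$. In that case we construct an irreducible continuum representation in which all coherent states have equivalent measures and local products of the metric have finite moments. For $w\sim|k|^z$ the condition is $z>3$, on every closed orientable three-manifold. For $z>7$ the curvature has finite moments as well.
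\end{abstract}

\section{Introduction}
In affine quantum gravity the spatial metric is quantized together with the generators of its local linear transformations, so that it can remain positive \cite{PIL,IK,AQG1}. Klauder \cite{K12} has argued that this program avoids the usual divergences of field theory. He starts from an ultralocal representation, defined by an explicit coherent state overlap. He concludes that the measures which occur are equivalent rather than mutually singular (``measure mashing''), and that local products of the field operators exist.

We find that the overlap in question is not of positive type, and that no other ultralocal choice gives a nondegenerate metric. One must therefore ask what short-distance behavior a positive metric does allow. Our main result answers this in terms of the fluctuation spectrum $S(k)$ of the five shear generators: {\it for nondecreasing $w$, a bound $S(k)\le C\,w(|k|)$ is compatible with a nondegenerate metric exactly when $\sum_k1/w(|k|)$ converges.} Necessity follows from a sum rule with a universal constant, which assumes no moments of the metric and allows it to be a singular measure. Sufficiency follows from an explicit construction, in which equivalence of the coherent state measures and finiteness of local products of the metric can be proved.

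Representations built on distributional metrics were studied by Isham and Kakas \cite{IK}. More recently, Lang and Schander \cite{LS} have obtained positive-definite metrics on a lattice, and Thiemann \cite{TH} has given continuum Fock representations in which nondegeneracy is not imposed. Gaussian measures on Riemannian metrics were introduced for geometric purposes in \cite{CJK}. For current groups with compact target, the critical role of half the spatial dimension as a Sobolev exponent is familiar \cite{PIC}. For simple groups of higher rank, a cohomological obstruction to irreducible ultralocal representations is known \cite{AR,VG}. We know of no earlier sum rule, or necessary and sufficient condition, for the affine algebra.

In Sec.~2 we review the kinematics, and in Sec.~3 we derive the sum rule. Section 4 deals with ultralocal states. In Sec.~5 we construct a measure on metrics, and in Sec.~6 we realize the operators with its help. In Sec.~7 the two halves are joined into the main result, Theorem 3, and Sec.~8 contains our conclusions.

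\section{Review of Affine Kinematics}
\subsection{Affine commutation relations}
We set $\hbar=1$ and take space to be $\T^3=\R^3/\Z^3$; other topologies appear in Sec.~7.2. The metric $\hg_{ab}(x)$ is smeared with smooth symmetric matrices $p(x)$. The momentric $\hp^a_b(x)$, classically $\pi^{ac}g_{cb}$, is smeared with smooth real matrices $\gamma(x)$. The affine commutation relations are $[\hg(p),\hg(p')]=0$ and
\begin{equation}
[\hg(p),\hp(\gamma)]=\tfrac i2\,\hg(\gamma^Tp+p\gamma),\qquad
[\hp(\gamma),\hp(\gamma')]=\tfrac i2\,\hp([\gamma,\gamma']).
\end{equation}
As in \cite{K12}, we use them in exponentiated form.

Let $\G$ be the identity component of $C^\infty(\T^3,GL(3,\R))$. Let $\M$ be the space of finite Borel measures on $\T^3$ with values in the positive-semidefinite $3\times3$ matrices, with its weak topology. An ordinary metric is identified with the measure $g(x)\,d^3x$. The group acts on $\M$ by $h\cdot g=h\,g\,h^T$. A {\it positive representation} consists of a projection-valued measure $P$ on $\M$ and a strongly continuous unitary representation $V$ of $\G$ such that
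\begin{equation}
V(h)\,P(B)\,V(h)^{-1}=P(h\cdot B).
\end{equation}
The operator $\hg(p)$ is the integral of $g\mapsto\int p^{ab}dg_{ab}$ against $P$, and $e^{-it\hp(\gamma)}\equiv V(e^{t\gamma/2})$. By the theorems of Minlos and Riesz, this covers every continuous unitary representation of the affine group in which $\hg(p)\ge0$ whenever $p(x)\ge0$. A state is a unit vector $\psi$, and $\mu(B)\equiv\|P(B)\psi\|^2$ is its distribution of metrics.

We shall use the fact that $\gamma\mapsto\hp(\gamma)\psi$ is linear wherever it is defined. To see this, let $\psi$ lie in the domains of $\hp(\gamma)$ and $\hp(\gamma')$, and put $a=e^{t\gamma/2n}e^{t\gamma'/2n}$. As $n\to\infty$, the identity $V(a^n)-1=\sum_{j<n}V(a^j)[V(a)-1]$ and the product formula for matrices give
\[
[V(e^{t(\gamma+\gamma')/2})-1]\psi=-i\int_0^tV(e^{s(\gamma+\gamma')/2})\,[\hp(\gamma)+\hp(\gamma')]\psi\,ds .
\]
It remains to differentiate at $t=0$.

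\subsection{Fluctuations of the shear}
Let $X_1,\dots,X_5$ be a basis of the symmetric traceless matrices, orthonormal for the norm $|Y|^2=\tr Y^\dag Y$. For symmetric $Y$,
\begin{equation}\label{basis}
\sum_AX_A^2=\tfrac53,\qquad \sum_A(\tr X_AY)^2=\tr Y^2-\tfrac13(\tr Y)^2 .
\end{equation}
For a state $\psi$, a smooth real function $f$, and $k\in\Z^3$, we define
\begin{equation}
Q(f)\equiv\sum_A\Var_\psi\,\hp(fX_A),\qquad S(k)\equiv Q(\cos2\pi k\!\cdot\! x)+Q(\sin2\pi k\!\cdot\! x).
\end{equation}
A variance is infinite if $\psi$ is outside the domain of the operator, and $1/\infty=0$. We do not assume translation invariance.

Two numbers measure how much of space carries a metric. We let $v$ be the $\mu$-average of the coordinate volume of the closed support of $g$. We let $v_+$ be the $\mu$-average of the volume of the set on which the absolutely continuous part of $g$ has a positive-definite density. Thus $v_+\le v\le1$. If the metric is almost surely nonzero on every open set then $v=1$, and if it is a positive-definite matrix function then $v_+=1$.

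\section{A Sum Rule for the Momentric}
The group $SL(3,\R)$ preserves no probability measure on the rays of nonzero positive matrices. Facts of this kind go back to Furstenberg \cite{FUR}, and Niedermaier and Seiler \cite{NS} have shown that non-amenability forces symmetry breaking in noncompact sigma models. We need a quantitative form that holds at a single point.

\subsection{A local uncertainty relation}
For a positive-semidefinite matrix $G\ne0$, put $\rho=G/\tr G$ and
\begin{equation}
\Phi_A(G)\equiv\tr X_A\rho,\qquad \Psi_A(G)\equiv\tr X_A^2\rho-(\tr X_A\rho)^2 .
\end{equation}
We set $\Phi_A(0)=\Psi_A(0)=0$. The derivative of $\Phi_A(e^{tX_A/2}Ge^{tX_A/2})$ at $t=0$ is $\Psi_A(G)$. Since $\tr\rho^2\le1$, it follows from (\ref{basis}) that for $G\neq0$
\begin{equation}\label{matrix}
\sum_A\Phi_A^2=\tr\rho^2-\tfrac13\le\tfrac23,\qquad \sum_A\Psi_A=2-\tr\rho^2\ge1 .
\end{equation}

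Fix $f$ with $Q(f)<\infty$. Let $F_A$ be bounded real Borel functions on $\M$, and suppose that $F_A$ has a bounded derivative $\dot F_A$ along the flow $g\mapsto e^{tfX_A/2}\cdot g$. Differentiating the expectation of $F_A$ in the state $e^{-it\hp(fX_A)}\psi$ gives
\[
\int\dot F_A\,d\mu=2\,{\rm Re}\,\<-i[\hp(fX_A)-c]\psi,\,F_A\psi\>
\]
for any real $c$. We take $c$ to be the mean, sum over $A$, and apply the Schwarz inequality:
\begin{equation}\label{rob}
\Big(\int\sum_A\dot F_A\,d\mu\Big)^2\le4\,Q(f)\int\sum_AF_A^2\,d\mu .
\end{equation}
We now fix a point $y$ and make two choices for $F_A$.

First, let $B_\epsilon$ be the open ball of radius $\epsilon$ about $y$, and take $G=g(B_\epsilon)$ and $F_A=\Phi_A(G)$. The set where $G\neq0$ is invariant under $\G$; call its probability $p_\epsilon$. Along the flow,
\[
\dot G=\tfrac12\int_{B_\epsilon}f\,(X_A\,dg+dg\,X_A)=\tfrac12f(y)(X_AG+GX_A)+O(\epsilon\,\tr G),
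\]
because positivity bounds the total variation of $g$ on $B_\epsilon$ by $\tr G$. The gradient of $\Phi_A$ is $O(1/\tr G)$, so $\dot F_A=f(y)\Psi_A(G)+O(\epsilon)$ uniformly in $g$. Then (\ref{matrix}) and (\ref{rob}) give $f(y)^2p_\epsilon^2\le\frac83Q(f)\,p_\epsilon+O(\epsilon)$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{loc1}
Q(f)\ge\tfrac38\,f(y)^2\,\mu\{g:\ y\in\supp g\}.
\end{equation}

Second, let $O_y$ be the set of $g$ for which $G=\lim_ng(B_{1/n})/{\rm vol}(B_{1/n})$ exists and is positive definite. The same bound on the total variation shows that $O_y$ is invariant, and that $G$ transforms exactly into $h(y)Gh(y)^T$. We take $F_A=\Phi_A(G)-\Phi_A(G^{-1})$ on $O_y$, and $F_A=0$ elsewhere. On $O_y$, with $\rho'=G^{-1}/\tr G^{-1}$,
\[
\dot F_A=f(y)\,[\Psi_A(G)+\Psi_A(G^{-1})],\qquad \sum_AF_A^2=\tr(\rho-\rho')^2\le2 .
\]
This time (\ref{matrix}) and (\ref{rob}) give
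\begin{equation}\label{loc2}
Q(f)\ge\tfrac12\,f(y)^2\,\mu(O_y).
\end{equation}

\subsection{Summation over the modes}
Let $K=-K$ be a finite set of modes on which $S$ is finite. Choose real numbers $c_k=c_{-k}$ with $\sum_Kc_k=1$, and let $f_y(x)=\sum_Kc_k\cos2\pi k\cdot(x-y)$. Then $f_y(y)=1$, and linearity together with Parseval's identity in $y$ gives
\[
\int Q(f_y)\,d^3y=\sum_{k\in K}c_k^2\,S(k).
\]
By (\ref{loc1}) the left side is at least $3v/8$. By (\ref{loc2}) and Lebesgue's differentiation theorem it is at least $v_+/2$. With $c_k\propto[S(k)+\delta]^{-1}$ and $\delta>0$, the right side is at most $1/\sum_K[S(k)+\delta]^{-1}$. Letting $\delta\to0$ and enlarging $K$, we have proved

\begin{theorem}
Every state of every positive representation satisfies
\begin{equation}\label{sum}
\sum_{k\in\Z^3}\frac1{S(k)}\le\frac8{3v}\quad\hbox{if }v>0,\qquad
\sum_{k\in\Z^3}\frac1{S(k)}\le\frac2{v_+}\quad\hbox{if }v_+>0 .
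\end{equation}
\end{theorem}
In Sec.~7.1 we show that the constant $2$ cannot be lowered.

\subsection{Significance of the sum rule}
For a linear field, the uncertainty principle bounds $\sum1/S(k)$ by a multiple of the field variance at a point. That variance is normally infinite, and nothing follows. In (\ref{sum}) no variance of the metric appears, and so making the metric more singular does not help. In particular, $S(k)=O(|k|^3)$ forces the metric to live on a closed set of zero volume.

{\bf[Remark:} On a torus of side $L$, let $k$ be the wave vector and normalize $S$ per unit volume. For $v_+=1$ the rule reads $L^{-3}\sum1/S(k)\le2/\hbar^2$. The vacuum of two free graviton polarizations has the momentum spectrum $\hbar|k|/(32\pi G_N)$. If $S(k)$ stays at or below this value for $0<|k|\le k_*$, then in the limit of large $L$ the rule requires $k_*^2\le\pi/(4\hbar G_N)$. Thus positivity alone limits the free spectrum to wave numbers below the Planck scale.{\bf]}

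\section{Ultralocal States}
\subsection{Ultralocal metrics are atomic}
An ultralocal state might escape Theorem 1 by having infinite variances, so we treat such states separately. We call $\psi$ ultralocal if $Z(p)\equiv\<\psi,e^{i\hg(p)}\psi\>$ satisfies $Z(p+p')=Z(p)Z(p')$ whenever $p$ and $p'$ have disjoint supports. Then, for any finite family of disjoint open sets $B_i$, the matrices $G_i=g(B_i)$ are independent. Put
\[
m=\sum_i\mu\{G_i\ne0\},\qquad Y_A=\sum_i\Phi_A(G_i),\qquad\psi_{A,t}=e^{-it\hp(X_A)}\psi .
\]
In the state $\psi_{A,t}$ the $G_i$ are still independent, with the same probabilities of vanishing. Hence $Y_A$ has variance at most $m$. Call its mean $M_A(t)$. By (\ref{matrix}), $M_A'(0)\ge m/5$ for at least one $A$.

Next, $\Phi_A(e^{tX_A/2}Ge^{tX_A/2})=(d/dt)\ln\tr(e^{tX_A}G)$ for $G\neq0$. The second derivative of this function is the third central moment of a distribution on $[-1,1]$, and so $|M_A''|\le2m$. For the index just selected, $M_A(t)-M_A(0)\ge tm/10$ when $0<t\le1/10$.

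Fix such a $t$, independent of the sets $B_i$, so small that $\|\psi_{A,t}-\psi\|\le1/4$ for all five $A$. The probability of any event then differs between the two states by at most $1/2$. Consider the event that $Y_A$ exceeds the midpoint of its two means. By Chebyshev's inequality its probabilities differ by at least $1-800/(t^2m)$. Therefore $m\le1600/t^2$.

Finally, take for the $B_i$ the open cubes of the grid of side $2^{-n}$, translated by $y$. Suppose that $\supp g$ contains $j$ given points. For almost every $y$, these lie in distinct cubes for all large $n$. Fatou's lemma, applied in $(g,y)$, bounds the mean number of points of $\supp g$ by $1600/t^2$. This proves

\begin{theorem}
In every ultralocal state of a positive representation, the metric is almost surely a finite sum of point masses.
\end{theorem}
The scalar case is different. There the gamma measure is ultralocal, has full support, and is quasi-invariant under local dilations \cite{TVY}. It is the shear that makes the analogy fail.

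\subsection{The affine coherent state overlap}
For the overlap of \cite{K12} the failure can be seen directly. With both metric labels equal to $\delta_{ab}$, it depends only on the difference $p$ of the momentum labels, and equals
\[
\exp\Big\{-2\int b(x)\ln\det[1-ip(x)/2b(x)]\,d^3x\Big\},\qquad b(x)>0 .
\]
Suppose that it were of positive type. Take $p=2b\chi Y$, with $Y$ a constant symmetric matrix, and let $\chi$ increase to the indicator of a ball $B$. Then $\det(1-iY)^{-a}$, with $a=2\int_Bb\,d^3x$, is the characteristic function of a random symmetric matrix $G$. For each vector $u\neq0$, the variable $u^TGu$ has a gamma distribution, and so $G\ge0$. On the other hand, $\tr YG$ has mean $a\,\tr Y$ and variance $a\,\tr Y^2$. Thus
\begin{equation}
\E\,(G_{11}G_{22}-G_{12}^2)=a\,(a-\tfrac12),
\end{equation}
which is negative for a small ball. Consequently {\it the overlap is not of positive type for any choice of $b(x)$}.

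The underlying fact is classical: Wishart distributions are not infinitely divisible \cite{LEV,GIN}. In \cite{K12}, the single-site fiducial vector $(\det{\sf k})^{\beta-1}e^{-\beta\,\tr{\sf k}}$ is square integrable over positive matrices ${\sf k}$ only for $\beta>1/2$, whereas the continuum limit needs $\beta\to0$. The divergence occurs at $\det{\sf k}=0$, where counting powers of the hyperspherical radius cannot detect it.

\section{A Measure on the Space of Metrics}
We turn to the converse of the sum rule. For use in Sec.~7.2 we work on $\T^d$ with any $d$, while the matrices remain $3\times3$. Let $w:[0,\infty)\to(0,\infty)$ be nondecreasing, with $\sum_{k\in\Z^d}1/w(|k|)<\infty$. Constants $C$ may depend on $w$ and $d$, but never on the scale $m$ or on $\gamma$.

\subsection{An ordered product over scales}
Put $w_m=w(2^m)$ for $m\ge0$. By monotonicity, $\sum_m2^{md}/w_m<\infty$. We may assume that $w_m\le w_{m+1}\le Dw_m$ for some $D$. If this fails, we replace $w_m$ by the smaller number $w_m'=\min_{j\le m}2^{(d+1)(m-j)}w_j$. The new sequence has the required property, and $2^{md}/w'_m\le\sum_{j\le m}2^{j-m}2^{jd}/w_j$ is still summable.

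Let $n(k)$ be the least $n\ge0$ with $|k|\le2^n$, and let a tilde denote a Fourier coefficient. We define
\begin{equation}
W_m(k)\equiv w_{\max(n(k),m)},\qquad\|\gamma\|_*^2\equiv\sum_kW_0(k)\,|\tilde\gamma(k)|^2 .
\end{equation}
Then $W_0(k)\le Cw(|k|)$. If $n=\max(n(l),m)$, we have $|l+q|\le2^n(1+2^{-m}|q|)$. Hence, for an integer $J$ with $4^J\ge D$,
\begin{equation}\label{mod}
W_{m+1}(l+q)\le D\,(1+2^{-m}|q|)^{2J}\,W_m(l).
\end{equation}

Let $\Pi_m$ be the orthogonal projection, in the $L^2$ space of real matrix fields, onto the modes $|k|\le2^m$. Let $\xi_0,\xi_1,\dots$ be independent random fields, where $\xi_m$ lies in the range of $\Pi_m$ and has density proportional to $\exp(-w_m\|\xi\|_2^2/2)$. Each $\xi_m$ is stationary. The entries of $\xi_m(x)$ are independent, with a common variance $\sigma_m^2\le C2^{md}/w_m$, so that
\begin{equation}\label{sig}
\sum_m\sigma_m^2<\infty .
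\end{equation}
The triad and the metric are defined by
\begin{equation}
u_m=\exp\xi_m,\qquad e_n=u_0u_1\cdots u_n,\qquad e=\lim_{n\to\infty}e_n,\qquad g=e\,e^T .
\end{equation}

To justify the limit we need one elementary estimate. Let $\Theta$ be a smooth function of a matrix, with $\Theta(0)=0$, whose derivatives grow at most exponentially. The entries of $\partial^\alpha\xi_m(x)$ are centered Gaussians with variance at most $(2\pi2^m)^{2|\alpha|}\sigma_m^2$, and the $\sigma_m$ are bounded. The chain rule, H\"older's inequality and Taylor's formula therefore give
\begin{equation}\label{theta}
\E\,|\partial^\alpha\Theta(\xi_m(x))|^2\le C_\alpha\,\sigma_m^2\,4^{m|\alpha|},\qquad|\E\,\Theta(\xi_m(x))|\le C\sigma_m^2 .
\end{equation}

For even $p$ and $|Y|=1$, we apply the second estimate to $|Y\exp\xi|^p-1$ and to $|\exp(-\xi)Y|^p-1$. The constants are uniform in $Y$. Each new factor thus multiplies $\E|e_n^{\pm1}(x)|^p$ by at most $1+C_p\sigma_n^2$, and by (\ref{sig}) all these moments stay bounded.

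Invariance under orthogonal conjugation shows that $\E\,u_m(x)$ is a scalar $z_m$. The exponential series gives $z_m\geq1$, and (\ref{theta}) gives $z_m\le1+C\sigma_m^2$. Hence $e_n(x)/(z_0\cdots z_n)$ is a martingale bounded in every $L^p$, and $\prod z_m$ converges. It follows that $e_n\to e$ almost everywhere and in every $L^p$, $p<\infty$, jointly in the random variables and in $x$. By Fatou's lemma, $e^{-1}$ exists and has all moments. We write $\nu$ for the distribution of $g$ in $\M$.

\subsection{Absorbing a transformation scale by scale}
We wish to express the variation $e\to e+t\gamma e$ as a shift of the Gaussian variables. We choose the shift of $\xi_m$ to depend only on coarser scales, which removes all Jacobians. Adapted shifts of this kind are familiar from stochastic analysis on loop groups \cite{DRI}; here scale plays the part of time.

Given a smooth $\gamma$, set $\gamma_0=\gamma$ and define recursively
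\begin{equation}\label{rec}
\eta_m=\Pi_m\gamma_m,\qquad\gamma_mu_m=(d\exp)_{\xi_m}[\eta_m]+u_m\gamma_{m+1}.
\end{equation}
The fields $\gamma_m$ and $\eta_m$ are smooth, their derivatives have all moments, and they depend only on $\xi_0,\dots,\xi_{m-1}$. Let $\delta_m$ denote the derivative with respect to $\xi_m$ in the direction $\eta_m$, with the other $\xi_j$ held fixed. Repeated use of (\ref{rec}) gives
\begin{equation}\label{tel}
\gamma\,e_n=\sum_{m\le n}\delta_me_n+e_n\gamma_{n+1}.
\end{equation}

To estimate the shifts, we write (\ref{rec}) as
\[
\gamma_{m+1}={\cal A}(\xi_m)(1-\Pi_m)\gamma_m+{\cal B}(\xi_m)\Pi_m\gamma_m ,
\]
where ${\cal A}(\xi)Y=\exp(-\xi)Y\exp\xi$ and ${\cal B}(\xi)Y={\cal A}(\xi)Y-\exp(-\xi)(d\exp)_\xi[Y]$. Note that ${\cal A}(0)=1$ and ${\cal B}(0)=0$. With $m$ fixed, let $K_l$ stand for ${\cal A}(\xi_m)$ if $|l|>2^m$, and for ${\cal B}(\xi_m)$ otherwise. Then
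\[
\tilde\gamma_{m+1}(k)=\sum_l\tilde K_l(k-l)\,\tilde\gamma_m(l).
\]
A translation of $\xi_m$ by $y$ preserves its distribution, leaves $\gamma_m$ alone, and multiplies $\tilde K_l(q)$ by $\exp(2\pi iq\cdot y)$. The terms with different $l$ are therefore orthogonal in the mean. For $L_m\equiv\sum_kW_m(k)\,\E|\tilde\gamma_m(k)|^2$, we find
\begin{equation}\label{orth}
L_{m+1}=\sum_l\sum_qW_{m+1}(l+q)\;\E\,|\tilde K_l(q)\,\tilde\gamma_m(l)|^2 .
\end{equation}

We condition on $\gamma_m$, put $Y=\tilde\gamma_m(l)$, and split $K_l$ into its mean and a centered part. The two parts contribute to (\ref{orth}) without cross terms. By (\ref{mod}), Parseval's identity, and (\ref{theta}) for $|\alpha|\le J$, the centered part contributes at most $C\sigma_m^2W_m(l)|Y|^2$ to the sum over $q$.

The mean is constant in $x$ and contributes only at $q=0$. If $|l|>2^m$, then $W_{m+1}(l)=W_m(l)$ exactly and the mean is $1+O(\sigma_m^2)$. The contribution is then at most $(1+C\sigma_m^2)W_m(l)|Y|^2$. If $|l|\le2^m$, the mean is $O(\sigma_m^2)$, and the contribution is at most $C\sigma_m^2W_m(l)|Y|^2$. Since $W_m(l)=w_m$ on these low modes, the sum over $l$ yields
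\begin{equation}
L_{m+1}\le(1+C\sigma_m^2)\,L_m-w_m\,\E\|\eta_m\|_2^2 .
\end{equation}
We divide by $\prod_{j\le m}(1+C\sigma_j^2)$, which is bounded by (\ref{sig}), and sum over $m$. Since $L_0=\|\gamma\|_*^2$, this gives
\begin{equation}\label{key}
\sum_mw_m\,\E\|\eta_m\|_2^2\le C\|\gamma\|_*^2,\qquad w_n\,\E\|\gamma_n\|_2^2\le L_n\le C\|\gamma\|_*^2 .
\end{equation}

\subsection{Integration by parts}
Let $F$ be a bounded $C^1$ function, with bounded gradient, of finitely many smeared metrics. Let $\D_\gamma F$ be its derivative along $g\mapsto\exp(t\gamma)\cdot g$. With $g_n=e_ne_n^T$, Eq.~(\ref{tel}) says that
\[
(\D_\gamma F)(g_n)=\sum_{m\le n}\delta_m[F(g_n)]+dF(g_n)[\,e_n(\gamma_{n+1}+\gamma_{n+1}^T)e_n^T\,].
\]
The mean absolute value of the last term is at most a constant times $(\E\|\gamma_{n+1}\|_2^2)^{1/2}$. This tends to zero by (\ref{key}), because $w_n\to\infty$.

Since $\eta_m$ does not involve $\xi_m$, Gaussian integration by parts replaces $\delta_m$, under the expectation, by the factor $w_m\<\eta_m,\xi_m\>$. These factors are martingale differences with variances $w_m\E\|\eta_m\|_2^2$. By (\ref{key}) their sum converges in $L^2$. Let $\Lambda$ be the conditional expectation of this sum given $g$. As $n\to\infty$ we obtain
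\begin{equation}\label{ibp}
\int\D_\gamma F\,d\nu=\int F\Lambda\,d\nu,\qquad\int\Lambda^2\,d\nu\le C\|\gamma\|_*^2 .
\end{equation}

A standard argument for differentiable measures \cite{BOG} turns (\ref{ibp}) into a statement about finite transformations. Write $h\nu$ for the image of $\nu$ under $h$. Let $d_H$ be the Hellinger distance, that is, the $L^2$ distance between the square roots of two densities. It is invariant under $\G$, its square is jointly convex, and it does not increase under measurable maps or Markov kernels.

Put $\nu_t=\exp(t\gamma)\nu$ and $\Lambda_t(g)=\Lambda(\exp(-t\gamma)\cdot g)$. Our class of functions $F$ is preserved by the flow and determines finite signed measures. Hence (\ref{ibp}) gives $\nu_t=\nu+\int_0^t\Lambda_s\nu_s\,ds$. In particular $\nu_t$ is continuous in total variation, so every $\nu_t$ has a density $r_t$ relative to a fixed mixture of those with rational $t$. The densities may be chosen so that $r_t=r_0+\int_0^t\Lambda_sr_s\,ds$ for almost every $g$. Then $|\partial_t\sqrt{r_t+\epsilon}|\le\frac12|\Lambda_t|\sqrt{r_t}$ for almost every $t$. Integrating over $0\le t\le1$, using Minkowski's inequality, and letting $\epsilon\to0$, we arrive at
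\begin{equation}\label{hel}
d_H(\exp(\gamma)\nu,\,\nu)\le C\|\gamma\|_* .
\end{equation}

Every $h$ near the identity has a small smooth logarithm, and so {\it the map $h\mapsto h\nu$ is $d_H$-continuous on $\G$}. The same is true of the distribution $\nu^{(n)}$ of the metric built from the tail product $u_{n+1}u_{n+2}\cdots$. To see this, start the recursion at $m=n+1$, with $W_{n+1}$ in place of $W_0$.

\section{Operator Realization}
\subsection{Equivalence of measures}
Choose a dense sequence $h_j$ in $\G$. Choose weights $c_j>0$, with sum one, which decrease so fast that $\sum_jc_j(\|h_j\|_{C^r}+\|h_j^{-1}\|_{C^r})^p<\infty$ for all $r$ and $p$. Define
\begin{equation}
\lambda\equiv\sum_jc_j\,h_j\nu .
\end{equation}
By continuity, a set is $\lambda$-null exactly when it is $h\nu$-null for every $h\in\G$. This condition is invariant under $\G$. Therefore {\it all the measures $h\lambda$ are equivalent}.

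By (\ref{mod}) and $W_0\le W_1$, multiplication by a smooth function $f$ has norm at most $C\sum_q(1+|q|)^J|\tilde f(q)|$ with respect to $\|\cdot\|_*$. Convexity and (\ref{hel}) now give
\begin{equation}\label{hel2}
d_H(\exp(\gamma)\lambda,\lambda)^2\le C\sum_jc_j\,\|h_j^{-1}\gamma h_j\|_*^2\le C\|\gamma\|_*^2 .
\end{equation}

On the separable space $L^2(\M,\lambda)$ we let $P$ act by multiplication, and we set
\begin{equation}
[V(h)\phi](g)=\Big[\frac{d(h\lambda)}{d\lambda}(g)\Big]^{1/2}\phi(h^{-1}\cdot g).
\end{equation}
This is a unitary representation with the required covariance. Let $\Omega$ be the constant function $1$. Since $\|V(h)\Omega-\Omega\|=d_H(h\lambda,\lambda)$, the representation is continuous on $\Omega$. By dominated convergence it is continuous on all bounded continuous $\phi$, and these are dense. We thus have a positive representation. Replacing $\gamma$ by $t\gamma/2$ in (\ref{hel2}) and using the spectral theorem, we see that $\Omega$ lies in the domain of every $\hp(\gamma)$, with
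\begin{equation}\label{bound}
\|\hp(\gamma)\Omega\|^2\le C\sum_kw(|k|)\,|\tilde\gamma(k)|^2 .
\end{equation}

\subsection{Irreducibility}
An operator that commutes with $P$ is a multiplication operator. It therefore suffices to show that $\lambda(B)$ is $0$ or $1$ whenever $B$ is invariant, up to null sets, under each $h\in\G$.

Given $\xi_0,\dots,\xi_n$, the conditional distribution of $g$ is $e_n\nu^{(n)}$. If $\lambda(N)=0$, then $\nu(N)=0$, and so $(e_n\nu^{(n)})(N)$ vanishes for almost all $\xi_0,\dots,\xi_n$. This quantity is continuous in those variables, and hence it vanishes at the origin. Thus $\nu^{(n)}$ is absolutely continuous with respect to $\lambda$.

It follows that $(h\nu^{(n)})(B)=\nu^{(n)}(B)$ for every $h$. The conditional probability that $g\in B$, given $\xi_0,\dots,\xi_n$, is then a constant for each $n$. By martingale convergence, $\nu(B)$ is $0$ or $1$. Finally $(h_j\nu)(B)=\nu(B)$ for all $j$, so that $\lambda(B)=\nu(B)$. Hence {\it the representation is irreducible}.

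In particular the coherent states $e^{i\hg(p)}V(h)\Omega$ span the space, and their overlap is a continuous reproducing kernel. Their distributions are the equivalent measures $h\lambda$. The mean metric of $\nu$ is constant, so that of $\lambda$ is smooth and positive definite. Since $\G$ acts transitively on smooth metrics, every smooth metric is the mean in some coherent state.

\subsection{Local operator products}
All moments of $g$ and $g^{-1}$, integrated over space, are finite under $\nu$, and by the choice of $c_j$ also under $\lambda$. Any smeared polynomial in $g_{ab}$ and $(\det g)^{-1/2}$ is thus a self-adjoint multiplication operator with finite moments in $\Omega$.

Derivatives require a larger weight. Let $w(t)=(1+t)^z$ with $z>d+2r$, where $r\ge0$ is an integer. Then $\sigma_m\le C2^{-m(z-d)/2}$. On the range of $\Pi_m$, Nikolskii's inequality states that $\|f\|_\infty\le C2^{md/p}\|f\|_p$. It gives $\E\|\xi_m\|_{C^r}\le C_p\,\sigma_m2^{m(r+d/p)}$, which is summable for large $p$. Hence $\Xi=\sum_m\|\xi_m\|_{C^r}$ is almost surely finite. By Fernique's theorem, an almost surely finite norm of a Gaussian vector has Gaussian tails.

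With a Banach algebra norm on $C^r$, the product $e_n$ and its inverse converge in $C^r$, and $\|e^{\pm1}\|_{C^r}\le\exp\Xi$. Therefore {\it $\lambda$ is carried by Riemannian metrics of class $C^r$, and $\|g^{\pm1}\|_{C^r}$ has all moments}. For $d=3$ and $z>7$, this covers $\int N\sqrt{\det g}\,R\,d^3x$ for any smooth lapse $N$. It also covers every other smeared polynomial in the curvature. When the fixed-time distribution $\lambda$ is perturbed by such a potential, each term of the formal perturbation series is finite.

\section{The Existence Criterion}
We return to $d=3$ and collect what has been shown.

\begin{theorem}
For a nondecreasing function $w:[0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\sum_{k\in\Z^3}1/w(|k|)<\infty$.
\item[\rm(b)] Some state of some positive representation has $v>0$ and $S(k)\le Cw(|k|)$ for a constant $C$ and all $k$.
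\item[\rm(c)] There is an irreducible positive representation on $L^2(\M,\lambda)$, with $\lambda$ a $\G$-quasi-invariant probability measure, such that the state $\Omega=1$ satisfies {\rm(\ref{bound})} for all smooth $\gamma$. Moreover $\lambda$ is carried by positive-definite matrix functions, and $\iint|g(x)^{\pm1}|^p\,d^3x\,d\lambda<\infty$ for all $1\le p<\infty$.
\end{itemize}
If $w(t)=(1+t)^z$ with $z>3+2r$, the metrics in {\rm(c)} may be taken of class $C^r$, with all moments of $\|g^{\pm1}\|_{C^r}$ finite.
\end{theorem}
Indeed, Secs.~5 and 6 prove that (a) implies (c), and they prove the last assertion. Trigonometric $\gamma$ in (\ref{bound}) show that (c) implies (b). Theorem 1 shows that (b) implies (a).

The criterion resolves logarithms. For example, a bound of order $|k|^3(\ln|k|)^\alpha$ is possible exactly when $\alpha>1$.

\subsection{The best constant in the sum rule}
Take any of the representations of Sec.~6. Let $\varphi$ be a smooth, nonnegative, compactly supported function on $SL(3,\R)$ with $\int\varphi^2dh=1$. Regard the matrices $h$ as constant fields, and put
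\[
\lambda_\varphi=\int(h\lambda)\,\varphi(h)^2\,dh,\qquad\psi=(d\lambda_\varphi/d\lambda)^{1/2}.
\]
This state has $v_+=1$. Since $h\mapsto h\lambda$ is a Markov kernel, $\|V(h_0)\psi-\psi\|\le\|\varphi(h_0^{-1}\,\cdot)-\varphi\|_2$ for $h_0\in SL(3,\R)$. Hence
\[
S(0)\le\tfrac14\sum_A\|X_A\varphi\|_2^2 ,
\]
where $X_A\varphi$ is the derivative along $\exp(tX_A)h$.

We use the classical trial functions for the bottom of the spectrum of $SL(3,\R)/SO(3)$. Let $\varphi$ depend only on the logarithms $a_1>a_2>a_3$ of the singular values of $h$, which sum to zero. The derivative of $a_i$ along $X_A$ is $n_i^TX_An_i$, where $n_i$ is the corresponding unit eigenvector of $hh^T$. By (\ref{basis}), $\sum_A(X_A\varphi)^2=|\nabla_a\varphi|^2$. In these variables Haar measure has density proportional to $\prod_{i<j}\sinh(a_i-a_j)$.

Choose $\varphi\propto\exp(a_3-a_1)\,\chi(a/\ell)$, where $\chi\geq0$ is smooth and compactly supported in the open cone $a_1>a_2>a_3$. As $\ell\to\infty$, the Haar density times $\exp(2a_3-2a_1)$ tends to a constant, uniformly on the support. Therefore $\int|\nabla_a\varphi|^2dh\to|(1,0,-1)|^2=2$, and $\limsup S(0)\le1/2$. Together with Theorem 1, this shows that {\it the supremum of $\sum_k1/S(k)$ over states with $v_+=1$ is exactly $2$}.

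\subsection{Other spatial topologies}
Let $\Sigma$ be a closed orientable three-manifold. It is parallelizable, and we fix a global frame and a smooth volume element. The definitions of $\M$, $\G$, $Q$ and $v$ then carry over. We ask for a state with $v>0$ and
\begin{equation}\label{sob}
\Var_\psi\,\hp(\gamma)\le C\,\|\gamma\|^2_{H^s(\Sigma)}\quad\hbox{for all smooth }\gamma .
\end{equation}
The derivation of (\ref{loc1}) was local, so it holds on $\Sigma$. If $v>0$, it combines with (\ref{sob}) to give $|f(y)|\le C\|f\|_{H^s}$ at some point $y$. In three dimensions this requires $s>3/2$.

Conversely, let $s>3/2$ and embed $\Sigma$ smoothly in some $\T^d$. Carry out the construction of Sec.~5 with $w(t)=(1+t)^z$ and $z=2s+d-3>d$. By Sec.~6.3 the metric and the tail metrics are continuous, so they may be restricted to $\Sigma$. The trace theorem provides a bounded extension operator from $H^s(\Sigma)$ to $H^{s+(d-3)/2}(\T^d)$ which preserves smoothness. Restriction does not increase $d_H$. Hence (\ref{hel}) holds on $\Sigma$ with the norm $H^s(\Sigma)$, and so does its version for the tails. Apart from the product structure, Secs.~6.1 and 6.2 used only these estimates and the boundedness of smooth multipliers. They apply unchanged, and we obtain

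\begin{theorem}
On a closed orientable three-manifold, a positive representation with a state satisfying $v>0$ and {\rm(\ref{sob})} exists if and only if $s>3/2$. It may then be taken irreducible and carried by $C^r$ Riemannian metrics, for every integer $r$ with $0\le r<s-3/2$.
\end{theorem}

\section{Conclusions}
Metric positivity places a definite restriction on the short-distance structure of affine quantum gravity. The shear generators obey the sum rule (\ref{sum}). For a nondegenerate metric it excludes the constant spectrum of an ultralocal field, the linear spectrum of free gravitons, and also the cubic spectrum. Ultralocal states fail even when no variances exist, since their metrics consist of finitely many points.

Among monotone bounds on the spectrum, taken up to a constant factor, convergence of the sum is the only restriction. Whenever it holds, an ordered product of Gaussian fields gives an irreducible representation with a positive-definite metric. Two properties sought in \cite{K12} survive in this setting. The coherent states about all smooth backgrounds have equivalent measures, and local products of the metric are finite. For sufficiently large $w$ these products include the curvature.

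Our results are kinematical. We have not shown that the diffeomorphism group acts unitarily in these representations, and we have not defined the Hamiltonian constraint. The sum rule bears on the latter problem. By the Schwarz inequality, the sum of $S(k)$ over any $n$ modes is at least $v_+n^2/2$. The unsubtracted square of the shear momentric therefore diverges at least as the sixth power of a wave number cutoff, in every state with a positive-definite metric.

\begin{thebibliography}{99}
\bibitem{PIL} M.~Pilati, ``Strong-coupling quantum gravity. I,'' Phys. Rev. D {\bf26}, 2645 (1982).
\bibitem{IK} C.J.~Isham and A.C.~Kakas, ``A group theoretical approach to the canonical quantisation of gravity. I, II,'' Class. Quantum Grav. {\bf1}, 621 and 633 (1984).
\bibitem{AQG1} J.R.~Klauder, ``Noncanonical quantization of gravity. I. Foundations of affine quantum gravity,'' J. Math. Phys. {\bf40}, 5860 (1999); gr-qc/9906013.
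\bibitem{K12} J.R.~Klauder, ``Recent results regarding affine quantum gravity,'' arXiv:1203.0691.
\bibitem{LS} T.~Lang and S.~Schander, ``Quantum geometrodynamics revived II. Hilbert space of positive definite metrics,'' arXiv:2305.09650.
\bibitem{TH} T.~Thiemann, ``Non-perturbative, background independent Fock representations for canonical quantum gravity,'' arXiv:2606.24858.
\bibitem{CJK} B.~Clarke, D.~Jakobson, N.~Kamran, L.~Silberman, and J.~Taylor, ``Gaussian measures on the space of Riemannian metrics,'' arXiv:1309.1348.
\bibitem{PIC} D.~Pickrell, ``Heat kernels and critical limits,'' arXiv:0711.0410.
\bibitem{AR} H.~Araki, ``Factorizable representation of current algebra,'' Publ. Res. Inst. Math. Sci. {\bf5}, 361 (1969/70).
\bibitem{VG} A.M.~Vershik and M.I.~Graev, ``Nonunitary representations of the groups of $U(p,q)$-currents for $q\ge p>1$,'' arXiv:1712.04497, Sec.~7.1.
\bibitem{FUR} H.~Furstenberg, ``Noncommuting random products,'' Trans. Amer. Math. Soc. {\bf108}, 377 (1963).
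\bibitem{NS} M.~Niedermaier and E.~Seiler, ``Non-amenability and spontaneous symmetry breaking: the hyperbolic spin-chain,'' hep-th/0312293.
\bibitem{TVY} N.~Tsilevich, A.~Vershik, and M.~Yor, ``An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process,'' J. Funct. Anal. {\bf185}, 274 (2001).
\bibitem{LEV} P.~L\'evy, ``The arithmetical character of the Wishart distribution,'' Proc. Cambridge Philos. Soc. {\bf44}, 295 (1948).
\bibitem{GIN} S.G.~Gindikin, ``Invariant generalized functions in homogeneous domains,'' Funct. Anal. Appl. {\bf9}, 50 (1975).
\bibitem{DRI} B.K.~Driver, ``Integration by parts and quasi-invariance for heat kernel measures on loop groups,'' J. Funct. Anal. {\bf149}, 470 (1997).
\bibitem{BOG} V.I.~Bogachev, {\it Differentiable Measures and the Malliavin Calculus} (American Mathematical Society, Providence, 2010).
\end{thebibliography}
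\end{document}
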